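\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\defeq}{\stackrel{\rm{def}}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\title[Extra resonances for open baker's maps]
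{A counterexample to the band structure conjecture for open baker's maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
We study quantum open baker's maps for which the Fourier transform,
restricted to the trapped Cantor set, is a multiple of a unitary matrix.
Dyatlov and Jin \cite{DJ} conjectured that the outermost resonances of
such a map form an isolated band, with exactly one resonance for each
point of the discrete Cantor set. We show that this is false: for an
infinite family of alphabets, given by a Pell equation, there can be more.

Fix a base $M$ and an alphabet $\cA\subset\{1,\dots,M-2\}$. We write
$N=M^k$, $N'=N/M$, $e(x)=\exp(2\pi ix)$, and
\[
\cC_n=\Big\{\sum_{j<n}\ell_jM^j\;:\;\ell_j\in\cA\Big\}\,,\qquad
S_n=M^{-n}\big(\cC_n+[0,1]\big)\,,\qquad \cC=\bigcap_n S_n\,.
\]
The Cantor set $\cC$ has dimension $\delta=\log|\cA|/\log M$. A cutoff
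$\chi\in C_c^\infty((0,1);[0,1])$ is called {\em admissible} if $\chi=1$
near $\cC$. The open baker's map of \cite{DJ} is the following contraction
of $\CC^N$:
\begin{equation}\label{eq:B}
B=B_\chi=\F_N^*\sum_{\ell\in\cA}\Pi_\ell^*\,D_\chi\,\F_{N'}\,D_\chi\,\Pi_\ell\,.
\end{equation}
Here $\F_N=N^{-1/2}(e(-jm/N))_{j,m}$ is the discrete Fourier transform,
$\Pi_\ell u(j)=u(\ell N'+j)$ for $0\le j<N'$, and $D_\chi$ is
multiplication by $\chi(j/N')$.

The alphabet is {\em special} if the matrix
$(e(\ell\ell'/M))_{\ell,\ell'\in\cA}$ has orthogonal rows. In that case
it is shown in \cite{DJ} that the spectral radius of $B$ is at most
$r_0+o(1)$, where
\[
r_0\defeq\sqrt{|\cA|/M}\,.
\]
The {\em band structure conjecture} of that paper asserts that there is
$\rho<1$ with two properties. First, the eigenvalues with
$|\lambda|\ge\rho r_0$ approach the circle $|\lambda|=r_0$ as $k\to\infty$.
Second, they obey an exact fractal Weyl law:
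\begin{equation}\label{eq:conj}
\#\{\lambda\in\Spec(B)\;:\;|\lambda|\ge\rho r_0\}=|\cA|^k=N^\delta
\qquad\text{for large }k\,.
\end{equation}
Eigenvalues are always counted with algebraic multiplicities.

Our alphabets come from the infinitely many solutions in positive
integers of $q^2-2p^2=-1$:
\begin{equation}\label{eq:pell}
M=2p^2=q^2+1\,,\qquad \cA=\{\ell_0,\ell_1\}\,,\qquad
\ell_0=q\,,\quad\ell_1=q+pq\,.
\end{equation}
They are special, because $q$ is odd and
$e((\ell_1-\ell_0)^2/M)=e(q^2/2)=-1$. The first two with $p>1$ are
$\{7,42\}$ in base $50$ and $\{41,1230\}$ in base $1682$.

\begin{thm}\label{t:1}
Let $(M,\cA)$ be given by \eqref{eq:pell}, with $M$ sufficiently large.
There exists an admissible cutoff $\chi$ such that, for every $\rho<1$,
\[
\#\{\lambda\in\Spec(B_\chi)\;:\;|\lambda|\ge\rho r_0\}\ \ge\ 2^k+2^{\sqrt k}
\]
for infinitely many $k$. In particular \eqref{eq:conj} holds for no
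$\rho<1$.
\end{thm}

The cutoff is independent of $k$ and $\rho$, and such cutoffs are residual
in the family \eqref{eq:X} below. The extra states are not created by the
choice of $\chi$. They are present for all cutoffs and all large $k$:

\begin{thm}\label{t:2}
Let $(M,\cA)$ be as in Theorem~\ref{t:1} and let $\chi$ be any admissible
cutoff. For every integer $K\ge1$ there is $c>0$ such that, for large $k$,
the matrix $(B_\chi/r_0)^{Kk}$ has at least $2^k+2^{ck}$ singular values
larger than $N^{-3}$.
\end{thm}

What matters here is that the threshold $N^{-3}$ does not depend on $K$.
Suppose that $\|(z-B)^{-1}\|\le N^{C}$ on a circle $|z|=r\le\rho r_0$, and
let $\Pi_{\rm out}$ be the spectral projector for the exterior of that
circle. Then
\begin{equation}\label{eq:contour}
\big\|(B/r_0)^{n}(1-\Pi_{\rm out})\big\|
=\Big\|\frac1{2\pi i}\oint_{|z|=r}(z/r_0)^n(z-B)^{-1}dz\Big\|\le N^C\rho^n\,.
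\end{equation}
Taking $n=Kk$ with $K$ large, we see that $\Pi_{\rm out}$ has rank at
least $2^k+2^{ck}$. Thus for no admissible cutoff can \eqref{eq:conj} hold
together with a polynomial resolvent bound in the gap. Theorem~\ref{t:1}
is obtained by producing cutoffs for which the resolvent bound holds along
a subsequence.

The mechanism is the following. After a change of variables the map
becomes a shift on $k$ qubits, coupled to one continuous variable. On most
of the Hilbert space the state of that variable is determined by the
qubits, and this accounts for $2^k$ dimensions. Near the constant words,
and near the uniform superposition of all words, the variable carries one
more bit. For the alphabets \eqref{eq:pell} these two exceptional regions
are exchanged every $k$ steps, so the additional bit survives.

We do not decide whether the first property in the conjecture holds by
itself, or whether the count is $(1+o(1))N^\delta$. Nor have we computed
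how large $M$ has to be.

\subsection{Organization of the paper}
Earlier work is described in \S\ref{s:back}. In \S\ref{s:transfer} we
replace $B$ by a transfer operator and put that operator in tensor product
form. The $2^k$ expected states are constructed, up to a subexponential
loss in dimension, in \S\ref{s:band}. The additional ones are found in
\S\ref{s:extra}, which ends with the proof of Theorem~\ref{t:2}. In
\S\ref{s:eig} we perturb the cutoff and prove Theorem~\ref{t:1}.

\section{Background}\label{s:back}

\subsection{Counting resonances}
Upper bounds on the number of resonances in terms of the dimension of the
trapped set go back to Sj\"ostrand \cite{SjDuke}, see also \cite{SjZw}.
For the maps \eqref{eq:B}, which are open versions of the quantization of
Balazs and Voros \cite{BaVo}, Dyatlov and Jin \cite{DJ} proved that there
are $\Oo(N^{\delta+\epsilon})$ eigenvalues in any fixed annulus. Their
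bounds were refined by Li \cite{Li} and by Cunningham \cite{Cun}, and
spectral gaps for maps in higher dimension were obtained in \cite{JZZ}.
These are all upper bounds. The evidence for \eqref{eq:conj} in \cite{DJ}
is numerical.

An exact count is known for the Walsh quantization of open baker's maps.
Nonnenmacher and Zworski \cite{NZ} computed its spectrum by writing the
map as a shift on a tensor product, a description introduced for closed
maps by Schack and Caves \cite{SC}. We use the same description in
\S\ref{s:tensor}. With the true Fourier transform the shift comes with a
continuous variable, which has no counterpart in the Walsh model.

\subsection{Spectral Cantor sets}
Special alphabets give orthogonal families of exponentials on Cantor
sets, as in the work of Jorgensen and Pedersen \cite{JP}. Such a family
is incomplete when a certain dynamical system has a nontrivial {\em extreme
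cycle} \cite{LW,DuJo}, and multiplying the digits by $M-1$ is a standard
way to create one \cite{DK}. The relation
$(\ell_1-\ell_0)^2/M=(M-1)/2$ satisfied by \eqref{eq:pell} is of this type.
We do not need any result of that theory.

\subsection{Small perturbations}
Small random perturbations of non-selfadjoint operators improve resolvent
bounds \cite{HS}, and Sj\"ostrand \cite{SjMult} showed that for symmetric
operators multiplicative perturbations are enough. We follow this idea in
\S\ref{s:eig}, together with the fractional moments of Aizenman and
Molchanov \cite{AM}. The difficulty in our setting is that the only
parameter is the cutoff, and it cannot be changed near $\cC$.

\section{The transfer operator}\label{s:transfer}

From now on $(M,\cA)$ is given by \eqref{eq:pell}, and $M$ exceeds a large
absolute constant. The integer $k$ is large depending on all fixed
parameters, on which the constants in $\Oo(\cdot)$ may also depend. Unless
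stated otherwise, $c$ and $C$ denote positive absolute constants.

\subsection{Plane waves}
A function on $[0,1]$ defines a vector of $\CC^N$ through its values at
the points $j/N$. Let $e_\xi(x)=e(N\xi x)$. To $u\in\CC^N$ we associate
\[
\tilde u(x)=N^{-1/2}\sum_{m=0}^{N-1}\F_Nu(m)\,e_{m/N}(x)\,,
\]
and we call the numbers $m/N$ which occur the frequencies of $u$. The
coefficients of this sum have $\ell^1$ norm at most $\|u\|$, so
$N^{-1/2}\|u\|\le\sup|\tilde u|\le\|u\|$. We put
\[
\cL f(x)=M^{-1/2}\sum_{\ell\in\cA}e(\ell N'x)\,f\Big(\frac{x+\ell}M\Big)\,,
\qquad
\cL e_\xi=M^{-1/2}\sum_{\ell\in\cA}e(\ell N'\xi)\,e_{(\xi+\ell)/M}\,.
\]

\begin{lem}\label{l:plane}
Suppose that $\chi=1$ near $S_{n_0}$, $n_0\ge1$. Then $Bu$ has frequencies
in $S_1$, and $B^{n_0+1}u$ has frequencies in $S_{n_0}$ up to an error
$\Oo(N^{-\infty})\|u\|$. For fixed $K$, uniformly in $1\le n\le Kk$,
$\xi\in S_{n_0}$ and $x\in[0,1]$,
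\begin{equation}\label{eq:plane}
\widetilde{B^ne_\xi}(x)=(\chi\cL)^ne_\xi(x)+\Oo(N^{-\infty})\,.
\end{equation}
\end{lem}

\begin{proof}
The first assertion is clear from \eqref{eq:B}. Let $\psi$ be smooth,
$\xi\in S_1$, and $\varphi(x)=\chi(x)\psi((x+\ell)/M)$. With
$\hat\varphi(s)=\int\varphi(x)e(-sx)dx$, Poisson summation gives, for
$0\le m<N'$,
\begin{equation}\label{eq:poisson}
\F_{N'}D_\chi\Pi_\ell(\psi e_\xi)(m)
=\sqrt{N'}\,e(\ell N'\xi)\,\hat\varphi(m-N'\xi)+\Oo(N^{-\infty})\,.
\end{equation}
Up to $\Oo(N^{-\infty})$, the frequencies of $Be_\xi$ therefore lie in any
fixed neighbourhood of the points $(\xi+\ell)/M$. Since $S_{n_0+1}$ is in
the interior of $S_{n_0}$, the second assertion follows.

If $\xi\in S_{n_0}$, applying $D_\chi$ changes \eqref{eq:poisson} by
$\Oo(N^{-\infty})$. Summing the Fourier series of $\varphi(x)e(N'\xi x)$
we obtain $\widetilde{B(\psi e_\xi)}=\chi\cL(\psi e_\xi)+\Oo(N^{-\infty})$.
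Now $(\chi\cL)^ne_\xi$ is a combination of $2^n$ terms $\psi e_{\xi'}$
with $\xi'\in S_{n_0}$. Since $\chi=1$ on $S_{n_0}$, the amplitudes $\psi$
belong to a finite set independent of $n$. As $\|B\|\le1$, we can iterate.
\end{proof}

Note that $(\chi\cL)^nf=\cL^nf$ on $S_{n_0}$, and that
$(\chi\cL)^nf=(\chi\cL)^{n_0}\cL^{n-n_0}f$ on $[0,1]$ for $n\ge n_0$.

\subsection{Tensor product form}\label{s:tensor}
Let
\[
\mu=\frac1M\,,\qquad\alpha=\frac1q\,,\qquad\beta=\frac pq\,,\qquad
\vartheta=2\pi\beta^2=\frac\pi{1-\mu}\,,\qquad\gamma_b(t)=b+\mu(t-b)\,,
\]
where $b\in\{0,1\}$. For a binary word $b=b_1\cdots b_j$ we write
$\gamma_b=\gamma_{b_1}\circ\cdots\circ\gamma_{b_j}$, and $\bar b$ for the
reversed word. In the coordinate $x=\alpha+\beta y$, the map
$x\mapsto(x+\ell_b)/M$ becomes $y\mapsto\gamma_b(y)$. In particular
$\alpha+\beta\gamma_b(\sigma)\in\cC$ for $\sigma\in\{0,1\}$. Since $M$ is
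even,
\begin{equation}\label{eq:cong}
M^j\gamma_{b_1\cdots b_j}(t)=t+(M-1)\sum_{m=1}^j b_mM^{j-m}
\equiv t-b_j\pmod 2\,.
\end{equation}

Let $\cH=(\CC^2)^{\otimes k}=\ell^2(\{0,1\}^k)$, and let $\cK$ be the Fock
space of entire functions $f(t)=\sum f_dt^d$, with
\[
\|f\|^2=\sum_d\frac{d!}{\vartheta^d}\,|f_d|^2
=\frac\vartheta\pi\int_\CC|f(t)|^2e^{-\vartheta|t|^2}d^2t\,.
\]
Elements of $\cH\otimes\cK$ are written as $f(w,t)$, or as $\cH$-valued
functions $f(t)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fock}
\sum_d\|f_d\|\,|t|^d\le e^{\vartheta|t|^2/2}\|f\|\,.
\end{equation}
The operator we shall study is
\begin{equation}\label{eq:T}
(Tf)(wb,t)\defeq\frac1{\sqrt2}\sum_{a=0}^1e^{i\pi a(t-b)}f\big(aw,\gamma_b(t)\big)\,,
\qquad w\in\{0,1\}^{k-1},\ \ b\in\{0,1\}\,.
\end{equation}
For a combination $\varphi$ of plane waves, let $(E\varphi)(w,t)$ be the
value of $e(-N\alpha x)\varphi(x)$ at $x=\alpha+\beta\gamma_w(t)$. Then
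\begin{equation}\label{eq:inter}
E\cL=r_0\,TE\,.
\end{equation}
Indeed, after conjugation by $e(N\alpha x)$ the term $\ell=\ell_a$ of
$\cL$ has the phase
\[
N'\big(\ell_ax+\alpha(x+\ell_a)-M\alpha x\big)=N'(2pa+1)+Nay/2\,,
\qquad x=\alpha+\beta y\,,
\]
and it remains to apply \eqref{eq:cong} to $y=\gamma_{wb}(t)$.

Iterating \eqref{eq:T}, we find for $1\le j\le k$, $b\in\{0,1\}^j$ and
$w\in\{0,1\}^{k-j}$
\begin{equation}\label{eq:Tj}
\begin{gathered}
(T^jf)(wb,t)=\sum_{a\in\{0,1\}^j}\Phi_j(t)_{ba}\,f\big(aw,\gamma_b(t)\big)\,,\\
\Phi_j(t)_{ba}=2^{-j/2}\prod_{m=1}^je^{i\pi a_m(t_m-b_m)}\,,\qquad
t_m=\gamma_{b_{m+1}\cdots b_j}(t)\,.
\end{gathered}
\end{equation}

\begin{lem}\label{l:power}
The matrix $\Phi_j(t)$ is unitary for real $t$, and $\|T^n\|\le C^K$ for
$0\le n\le Kk$.
\end{lem}

\begin{proof}
Take two rows $b\ne b'$, and the largest $m$ with $b_m\ne b'_m$. They
have the same $t_m$, so in their inner product the sum over $a_m$
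vanishes. This proves unitarity. We have $\Phi_j(t)=\Phi_j(0)e^{it\Xi}$
with $\Xi$ diagonal, $0\le\Xi\le\vartheta$, and $|\gamma_b(t)|\le1+\mu|t|$.
Expanding $f$ in a Taylor series in \eqref{eq:Tj} and using
\eqref{eq:fock}, we get
\[
\|T^jf(t)\|\le\exp\big(\vartheta|t|+\vartheta(1+\mu|t|)^2/2\big)\|f\|\,.
\]
Hence $\|T^j\|\le C$ for $j\le k$.
\end{proof}

\subsection{Comparison with the baker's map}
We define square matrices of size $2^{k+1}$, acting on $\cH\oplus\cH$:
\[
\Gamma_K(u_0,u_1)\defeq\big(T^{Kk}f(0),\,T^{Kk}f(1)\big)\,,\qquad
f(t)=u_0+e^{i\vartheta t}u_1\,.
\]

\begin{lem}\label{l:comp}
Let $\chi$ be admissible and let $K\ge1$ be fixed. There are matrices
$P$ and $Q$ with $\|P\|\,\|Q\|\le N$ such that
\[
\Gamma_{K+1}=P\,(B/r_0)^{Kk}\,Q+\Oo(N^{-\infty})\,.
\]
Moreover $\|(B/r_0)^n\|\le N^2$ for $0\le n\le Kk$.
\end{lem}

\begin{proof}
Let $\delta_a$ be a basis vector of $\cH$, and $\sigma\in\{0,1\}$. By
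\eqref{eq:Tj} and \eqref{eq:cong},
\[
T^k(e^{i\vartheta\sigma t}\delta_a)(b,t)
=2^{-k/2}\exp\big(i\vartheta N\gamma_{\bar a}(\sigma)\gamma_b(t)\big)\,.
\]
The right hand side equals $E(2^{-k/2}\zeta e_\xi)(b,t)$, where
$\xi=\alpha+\beta\gamma_{\bar a}(\sigma)\in\cC$ and $\zeta$ is a constant
of modulus one. Let $Q$ send the basis vector labelled $(a,\sigma)$ to
$2^{-k/2}\zeta e_\xi\in\CC^N$, and let
$Pu=(E\tilde u(0),E\tilde u(1))$. Then $\|Q\|\le\sqrt{2N}$ and
$\|P\|\le2^{(k+1)/2}$. Since $P$ only evaluates $\tilde u$ on $\cC$, the
identity follows from \eqref{eq:plane} and \eqref{eq:inter}.

For $x=\alpha+\beta y\in[0,1]$ we have $|y|\le2$ and
$|\cL^k\varphi(x)|\le r_0^k\|E\varphi(y)\|$. Also
$\|Ee_\xi\|\le C2^{k/2}$ for $\xi\in[0,1]$. Taking
$\varphi=\cL^{n-k}e_\xi$ and using Lemma~\ref{l:power} we obtain
\[
\sup_{[0,1]}|\cL^ne_\xi|\le C^K2^{k/2}r_0^n\,,\qquad k\le n\le Kk\,.
\]
For $n<k$ this bound is trivial. By Lemma~\ref{l:plane} it implies
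$\|B^n\|=\Oo(N^{1/2}2^{k/2}r_0^n)$.
\end{proof}

\section{The unitary band}\label{s:band}

In this section we follow the functions which are constant in $t$, and
identify them with elements of $\cH$.

\begin{defn}
A family of operators on $\cH$, with values in a Hilbert space, is
{\em negligible} if for all $\epsilon,m>0$ and large $k$ it has norm at
most $k^{-m}$ on a subspace of codimension at most $2^{\epsilon k}$. When
there are further parameters we require this uniformly; the subspace may
depend on them.
\end{defn}

Equivalently, the operators are within $k^{-m}$ of operators of rank at
most $2^{\epsilon k}$. The property is preserved by sums of $k^{\Oo(1)}$
terms, and by multiplication on either side by operators of norm
$k^{\Oo(1)}$.

\begin{prop}\label{p:band}
There is a unitary $U$ on $\cH$ such that, for each fixed $K\ge1$, the
operator $u\mapsto T^{Kk}u(0)-\Phi_k(0)U^{(K-1)k}u$ is negligible.
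\end{prop}

\subsection{A doubly stochastic matrix}
Let $h(\tau)=\sin(\vartheta\tau/2)$. For $d\in\{0,\pm1\}$ and
$0<|\tau|\le1$ we put
\[
\mathsf p(d,\tau)=\cos\Big(\frac{\pi(\tau-d)}2\Big)\,
\frac{h((1-\mu)d+\mu\tau)}{h(\tau)}\,.
\]
Explicitly,
\[
\mathsf p(0,\tau)=\frac{\cos(\pi\tau/2)\sin(\vartheta\mu\tau/2)}{h(\tau)}\,,\qquad
\mathsf p(\pm1,\tau)=\frac{\sin(\pi\tau/2)\cos(\vartheta\mu\tau/2)}{h(\tau)}\,.
\]
These functions are smooth on $[-1,1]$. As $\pi+\vartheta\mu=\vartheta$,
we have $\mathsf p(0,\tau)+\mathsf p(\pm1,\tau)=1$. Moreover
$0\le\mathsf p(0,\tau)\le1/2$, and $\mathsf p(0,\tau)>0$ if $|\tau|<1$.

For $b,b'\in\{0,1\}^n$ and $|\tau|\le1$, let
\begin{equation}\label{eq:P}
\begin{gathered}
d_j=b_j-b_j'\,,\qquad\tau_n=\tau\,,\qquad\tau_{j-1}=(1-\mu)d_j+\mu\tau_j\,,\\
P_n(\tau)_{bb'}\defeq\prod_{j=1}^n\mathsf p(d_j,\tau_j)\,.
\end{gathered}
\end{equation}
Summing over the first digit, then the second, and so on, we see that
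$P_n(\tau)$ is doubly stochastic. It describes a Markov chain which flips
every digit, with errors that are facilitated by earlier changes of digit,
as in the East model \cite{JE}.

\begin{lem}\label{l:P}
The matrices $P_k(\tau)$, $|\tau|\le1$, are negligible.
\end{lem}

\begin{proof}
Fix $\epsilon>0$ and a large integer $L$. For a nonconstant
$b\in\{0,1\}^L$, let $m$ be the largest index with $b_m\ne b_{m+1}$, and
define the class of $b$ as the set of words which agree with $b$ at all
$j\ge m$. Each constant word is a class by itself. There are $2L$ classes.
Let $\Pi$ be the operator of averaging over classes. It is an orthogonal
projector, it is doubly stochastic, and it commutes with the operator
$\mathsf F$ which flips all digits.

Suppose that the flip of $b'$ is in the class of $b$. The factors of
$P_L(\tau)_{bb'}$ with $j\ge m$ (all factors, if $b$ is constant) are at
least $1/2$. Since $d_m$ and $\tau_m$ have opposite signs,
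$|\tau_{m-1}|\le1-\mu$. Since $1-|\tau_{j-1}|\ge\mu(1-|\tau_j|)$, we have
$|\tau_j|\le1-\mu^L$ for all $j<m$, so the remaining factors are bounded
below as well. Adding $L$ flipped digits on the left, we find
$s=s(L,M)\in(0,1/2]$ such that
\begin{equation}\label{eq:doeblin}
P_{2L}(\tau)\ge s\,(\mathsf F\otimes\Pi\mathsf F)\quad\text{entrywise,
for all }|\tau|\le1\,.
\end{equation}

Given a family of operators $Q(\tau)$, $|\tau|\le1$, let $Q^{(n)}(\tau)$
be the block matrix with entries $P_n(\tau)_{bb'}Q(\tau_0)$, where
$\tau_0$ is given by \eqref{eq:P}. Thus $Q^{(n+1)}=(Q^{(n)})^{(1)}$ and
$P_k=1^{(k)}$. Let $\Lambda=16\sup|\partial_\tau\mathsf p|$. We say that
$Q$ has {\em size} $A$ if $\|Q(\tau)\|\le A$ and $Q$ is
$\Lambda A$-Lipschitz. In that case Schur's test gives
$\|Q^{(1)}(\tau)\|\le A$, and the Lipschitz constant of $Q^{(1)}$ is at
most $(1/8+\mu)\Lambda A\le\Lambda A/4$. The same bounds follow for all
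$Q^{(n)}$.

We split $Q^{(2L)}$ according to \eqref{eq:doeblin}. The part coming from
the difference of the two sides has norm at most $(1-s)A$. In the other
part, $\tau_0$ is within $\mu^L$ of a function of the first $L$ digits of
$b$. Letting $\Pi$ act on the last $L$ digits, we obtain
\begin{align*}
\|Q^{(2L)}(\tau)v\|&\le A\big(s\|\Pi v\|+(1-s)\|v\|+s\Lambda\mu^L\|v\|\big)\\
&\le A\big(\|\Pi v\|^2+(1-s)\|(1-\Pi)v\|^2\big)^{1/2}+As\Lambda\mu^L\|v\|\,.
\end{align*}
Put $\Theta=\Pi+(1-s)^{-1/2}(1-\Pi)$, so that $\|\Theta\|\le2$. We have
shown that $Q^{(2L)}\Theta$ has size $(1+2s\Lambda\mu^L)A$.

Now divide the $k$ digits into $n=\lfloor k/L\rfloor$ consecutive blocks
of length $L$ and a remainder, and let $\Pi_j$, $\Theta_j$ act on the
$j$-th block. If $\mathcal J$ is the set of even, or the set of odd,
integers in $[2,n]$, induction gives
\[
\Big\|P_k(\tau)\prod_{j\in\mathcal J}\Theta_j\Big\|\le(1+2s\Lambda\mu^L)^n\,.
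\]
The projectors $\Pi_j$ commute. On the sum of the joint eigenspaces on
which at least $\epsilon n$ of the $\Pi_j$, $j\in\mathcal J$, vanish,
$P_k(\tau)$ has norm at most $\exp(-sn(\epsilon/2-2\Lambda\mu^L))$. For
$L$ large this is exponentially small in $k$. The joint eigenspaces not
covered by either choice of $\mathcal J$ have total dimension at most
$2^n(2L)^n2^{2\epsilon nL+2L}$, which is less than $2^{3\epsilon k}$ when
$L$ and then $k$ are large.
\end{proof}

\subsection{Elimination of the continuous variable}
For $t\in[0,1]$, let $y(t)$ be multiplication by $\gamma_b(t)$ on $\cH$,
and let
\[
Y_k(t)=\Phi_k(t)^*\,y(t)\,\Phi_k(t)\,.
\]
This is a selfadjoint matrix with spectrum in $[0,1]$.

\begin{lem}\label{l:Y}
The matrices $e^{i\pi Y_k(t)}-e^{i\pi Y_k(0)}$, $t\in[0,1]$, are negligible.
\end{lem}

\begin{proof}
We use the notation \eqref{eq:P} with $n=k$ and $\tau=t>0$, so that
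$\tau_0=\gamma_b(t)-\gamma_{b'}(0)$ and
$\pi(\tau_j-d_j)=\vartheta(\tau_j-\tau_{j-1})$. The matrix
$G=\Phi_k(t)\Phi_k(0)^*$ has entries
\[
G_{bb'}=\prod_{j=1}^k\frac{1+e^{i\pi(\tau_j-d_j)}}2
=e^{i\vartheta(t-\tau_0)/2}\prod_{j=1}^k\cos\Big(\frac{\pi(\tau_j-d_j)}2\Big)\,.
\]
Multiplying them by $e^{i\vartheta\tau_0}-1$ we get
\[
e^{i\vartheta y(t)}\,G\,e^{-i\vartheta y(0)}-G=2ie^{i\vartheta t/2}h(t)\,P_k(t)\,.
\]
By Lemma~\ref{l:P}, $e^{i\vartheta Y_k(t)}e^{-i\vartheta Y_k(0)}-1$ is
negligible. Hence so are $e^{in\vartheta Y_k(t)}-e^{in\vartheta Y_k(0)}$
for $|n|\le k$. Since $\vartheta<2\pi$, the function $e^{i\pi y}$ on
$[0,1]$ is the sum of a series in $e^{in\vartheta y}$ with rapidly
decreasing coefficients, and we truncate that series at $|n|\le k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:band}]
Let $v_\pm=(\delta_0\pm\delta_1)/\sqrt2\in\CC^2$, and write
$u=\delta_0\otimes u^0+\delta_1\otimes u^1$. Then
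$Tu=u^0\otimes v_++e^{i\pi t}u^1\otimes v_-$, and \eqref{eq:Tj} gives
\[
T^{k+1}u(t)=\Phi_k(t)\big(u^0\otimes v_++e^{i\pi Y_k(t)}(u^1\otimes v_-)\big)\,,
\qquad t\in[0,1]\,.
\]
Separating the last digit in \eqref{eq:Tj}, we also see that
$Y_k(t)=\sum_bY_{k-1}(\gamma_b(t))\otimes\pi_b(t)$, where $\pi_0(t)$ and
$\pi_1(t)$ are complementary orthogonal projectors on $\CC^2$. Let
$V=e^{i\pi Y_{k-1}(0)}$. By Lemma~\ref{l:Y},
$e^{i\pi Y_k(t)}-V\otimes1$ is negligible. The operator
\[
Uu\defeq u^0\otimes v_++Vu^1\otimes v_-
\]
is unitary, and $\cR=T^{k+1}-T^kU:\cH\to\cH\otimes\cK$ is such that
$u\mapsto\cR u(t)$ is negligible for $t\in[0,1]$.

We claim that $\cR$ itself is negligible. By \eqref{eq:Tj},
$\|\cR u(t)\|\le Ce^{C|t|}$ for unit $u$ and all $t\in\CC$. Using a net of
$k^m$ points, we find a subspace of codimension at most $2^{\epsilon k}$
whose unit vectors satisfy $\|\cR u(t)\|\le Ck^{-m}$ on $[0,1]$. By the
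two constants theorem, $\|\cR u(t)\|\le Ck^{-cm}$ for $|t|\le1$. The
$d$-th Taylor coefficient of $\cR u$ is thus bounded both by $Ck^{-cm}$
and by $C^{d+1}/d!$, whence
\[
\|\cR u\|^2\le Ck^{-cm/2}\sum_d(C^{d+1}/d!)^{3/2}\,d!\le Ck^{-cm/2}\,.
\]
This proves the claim. The proposition follows from Lemma~\ref{l:power}
and the identity $T^{k+n}-T^kU^n=\sum_{j<n}T^j\cR\,U^{n-1-j}$ on $\cH$.
\end{proof}

\section{The additional states}\label{s:extra}

\subsection{Two weights}
For a binary word $w$, let $\nu(w)$ be the number of indices $j$ with
$w_j\ne w_{j+1}$. For $\kappa>0$ we define two operators on any tensor
power of $\CC^2$. The first, $Z_\kappa$, is multiplication by
$\kappa^{\nu(w)}$. The second, $X_\kappa$, multiplies
$v_{s_1}\otimes\cdots\otimes v_{s_n}$ by $\kappa^{|s|}$, where $|s|$ is
the number of minus signs in $s\in\{\pm\}^n$. For $\kappa<1$ they single
out the two exceptional regions mentioned in the introduction.

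Let $\cK_0={\rm span}\{1,e^{i\vartheta t}\}$. Since $e^{i\vartheta}$ is
close to $-1$, a Hilbert space valued $f$ can be written uniquely as
\[
f=u_0+e^{i\vartheta t}u_1+f^\flat\,,\qquad f^\flat(0)=f^\flat(1)=0\,,
\]
the map $f\mapsto f^\flat$ has norm at most $C$, and the seminorm
\[
[f]\defeq\big(\|f(0)\|^2+\|f(1)\|^2\big)^{1/2}
\]
is comparable to $\|u_0\|+\|u_1\|$.

\begin{prop}\label{p:extra}
Let $K\ge1$ be fixed. If $f\in\cH\otimes\cK_0$ satisfies $[f]\le C$ and
$[T^{Kk}f]\le N^{-1}$, then $[X_{1/4}f]=\Oo(N^{-2^{-K}})$.
\end{prop}

Apart from shifting the digits, $T$ applies the operator
\[
(\mathsf tf)(b,t)=\frac1{\sqrt2}\sum_ae^{i\pi a(t-b)}f(a,\gamma_b(t))
\qquad\text{on }\CC^2\otimes\cK\,.
\]
From \eqref{eq:fock} and Cauchy's estimate,
$|f(\gamma_b(t))-f(b)|\le C\mu(1+|t|)e^{C\mu^2|t|^2}\|f\|$. Hence
$\|\mathsf t-\mathsf t_0\|\le C\mu$, where
\[
(\mathsf t_0f)(b,t)=\frac1{\sqrt2}\sum_a(-1)^{ab}e^{i\vartheta at}f(a,b)\,.
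\]
We have $(\mathsf t_0f)^\flat=0$ and $[\mathsf t_0f]\ge c[f]$. Therefore
\begin{equation}\label{eq:step}
[\mathsf tf]^2\ge c[f]^2-C\mu^2\|f^\flat\|^2\,,\qquad
\|(\mathsf tf)^\flat\|^2\le C\mu^2\big([f]^2+\|f^\flat\|^2\big)\,,
\end{equation}
and the same holds after tensoring with any Hilbert space.

\subsection{From the uniform state to constant words}

\begin{lem}\label{l:XZ}
Let $1/4\le\kappa\le4$, $f\in\cH\otimes\cK$ and $g=T^kf$. For
$\Omega=X_\kappa$ and for $\Omega=Z_\kappa$,
\begin{equation}\label{eq:cone}
\|\Omega g^\flat\|^2\le\mu\,[\Omega g]^2+N^{-1}\|f^\flat\|^2\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:XZ}
[X_{\kappa/2}f]\le C[Z_\kappa g]+C\mu\|X_{\kappa/2}f^\flat\|\,.
\end{equation}
\end{lem}

\begin{proof}
We expand the first $k-n$ digits of $T^nf$ in the basis $v_\pm$, and
denote the coefficients by $f_n(s)\in(\CC^2)^{\otimes n}\otimes\cK$,
$s\in\{\pm\}^{k-n}$. Then $f_{n+1}(s)$ is obtained by applying $\mathsf t$
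to the last digit of $f_n(+s)\otimes v_++f_n(-s)\otimes v_-$.

Let $D_n(s)=\|\Omega f_n(s)^\flat\|^2$. If $\Omega=X_\kappa$, let
$A_n(s)=[\Omega f_n(s)]^2$. If $\Omega=Z_\kappa$ we use the comparable
quantity
\[
A_n(s)=\sum_{w\in\{0,1\}^n}\sum_{\sigma=0}^1\kappa^{2\nu(w\sigma)}\,
|f_n(s)(w,\sigma)|^2\,.
\]
The weight on the first $n$ digits commutes with $\mathsf t$, and
including the last digit in the weight changes all norms by bounded
factors. So \eqref{eq:step} gives
\begin{align*}
A_{n+1}(s)&\ge c\sum_\pm A_n(\pm s)-C\mu^2\sum_\pm D_n(\pm s)\,,\\
D_{n+1}(s)&\le C\mu^2\sum_\pm\big(A_n(\pm s)+D_n(\pm s)\big)\,.
\end{align*}
Define $R_0=D_0$ and $R_{n+1}(s)=\mu\sum_\pm R_n(\pm s)$. We claim that
\begin{equation}\label{eq:ind}
D_n(s)\le\mu A_n(s)+R_n(s)\,.
\end{equation}
If this holds for $n$, the first inequality gives
$\sum_\pm A_n(\pm s)\le C(A_{n+1}(s)+\sum_\pm R_n(\pm s))$. The second
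then gives $D_{n+1}(s)\le C\mu^2(A_{n+1}(s)+\sum_\pm R_n(\pm s))$, and
$C\mu^2\le\mu$. This proves \eqref{eq:ind}, with $C\mu^2$ in place of the
coefficient $\mu$ when $n\ge1$. As $R_k=\mu^k\|f^\flat\|^2$, the case
$n=k$ is \eqref{eq:cone}.

For \eqref{eq:XZ} we need to lose nothing when the sign $+$ is read. By
\eqref{eq:T}, for $b,\sigma\in\{0,1\}$,
\begin{equation}\label{eq:exact}
f_{n+1}(s)(wb,\sigma)=\begin{cases}
f_n(+s)(w,b)&\text{if }\sigma=b\,,\\
f_n(-s)(w,b+\mu(\sigma-b))&\text{if }\sigma\ne b\,.\end{cases}
\end{equation}
In the first case $\nu(wb\sigma)=\nu(wb)$, and in the second
$\nu(wb\sigma)=\nu(wb)+1$. Thus, for $\Omega=Z_\kappa$,
\begin{align*}
A_{n+1}(s)&\ge A_n(+s)+\kappa^2\Big(\tfrac12A_n(-s)
-C\mu^2\big(A_n(-s)+D_n(-s)\big)\Big)\\
&\ge A_n(+s)+(\kappa/2)^2A_n(-s)-C\mu^2R_n(-s)\,,
\end{align*}
where we used \eqref{eq:ind}. Let $\mathbf A_n$ and $\mathbf R_n$ be the
sums of $A_n(s)$ and $R_n(s)$ with the weights $(\kappa/2)^{2|s|}$. Then
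$\mathbf A_{n+1}\ge\mathbf A_n-C\mu^2\mathbf R_n$ and
$\mathbf R_{n+1}\le64\mu\mathbf R_n$. Consequently
$\mathbf A_0\le\mathbf A_k+C\mu^2\mathbf R_0$, which is \eqref{eq:XZ}.
\end{proof}

\begin{rem}
The first line of \eqref{eq:exact} is where the arithmetic of
\eqref{eq:pell} is decisive. A factor of modulus less than one in that
line, however close to one, would be paid at almost every step. The
threshold in Theorem~\ref{t:2} would then decay exponentially with $K$.
\end{rem}

\subsection{From constant words to the uniform state}
The opposite passage follows by transposition.

\begin{lem}\label{l:ZX}
For $f\in\cH\otimes\cK$,
\[
[Z_{1/4}f]\le C[X_{1/2}T^kf]+C\sqrt\mu\,\|Z_{1/4}f^\flat\|\,.
\]
\end{lem}

\begin{proof}
Consider the symmetric bilinear form
\[
(f,g)=\sum_w\sum_d\frac{d!}{(i\vartheta)^d}\,f_d(w)\,g_d(\bar w)\,,\qquad
|(f,g)|\le\|f\|\,\|g\|\,.
\]
It satisfies $(f,e^{i\vartheta st}\delta_{\bar w})=f(w,s)$, and
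$X_\kappa$, $Z_\kappa$ are symmetric for it. So is $T$, since exponentials
span a dense subspace of $\cK$ and
\[
T(e^{i\vartheta st}\delta_{aw})(wb,s')
=2^{-1/2}\exp i\big(\pi as'+\pi bs-\pi ab+\vartheta\mu ss'\big)
\]
is invariant under $(a,s)\leftrightarrow(b,s')$.

By \eqref{eq:XZ} the square matrix $\Gamma_1$ is injective, hence
surjective. We can thus choose $\varphi\in\cH\otimes\cK_0$ such that
$g=T^k\varphi=u_0+e^{i\vartheta t}u_1+g^\flat$, where $u_\sigma(\bar w)$
is the complex conjugate of $16^{-\nu(w)}f(w,\sigma)$. Put $A=[Z_{1/4}f]$.
Then $[Z_4g]\le CA$, and Lemma~\ref{l:XZ} with $\kappa=4$ gives
\[
\|Z_4g^\flat\|\le C\sqrt\mu\,A\,,\qquad[X_2\varphi]\le CA\,.
\]
As $g^\flat$ vanishes at $0$ and $1$, we have
$(f,g)=A^2+(f^\flat,g^\flat)$. Therefore
\[
A^2\le|(T^kf,\varphi)|+|(f^\flat,g^\flat)|
\le CA\,[X_{1/2}T^kf]+C\sqrt\mu\,A\,\|Z_{1/4}f^\flat\|\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:extra}]
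Let $g_j=T^{jk}f$, $0\le j\le K$. By Lemma~\ref{l:power}, $\|g_j\|=\Oo(1)$.
Let $\Omega^j_\kappa$ be $X_\kappa$ for even $j$ and $Z_\kappa$ for odd
$j$, and put $A_j=[\Omega^j_{1/4}g_j]$. By \eqref{eq:cone}, and since
$g_0^\flat=0$,
\[
\|\Omega^j_{1/4}g_j^\flat\|\le\sqrt\mu\,A_j+\Oo(N^{-1/2})\,.
\]
We insert this in \eqref{eq:XZ} with $\kappa=1/2$ if $j$ is even, and in
Lemma~\ref{l:ZX} if $j$ is odd. The multiple of $A_j$ on the right can be
absorbed, and the Cauchy--Schwarz inequality gives
\[
A_j\le C[\Omega^{j+1}_{1/2}g_{j+1}]+\Oo(N^{-1/2})
\le CA_{j+1}^{1/2}[g_{j+1}]^{1/2}+\Oo(N^{-1/2})\,.
\]
Starting from $A_K\le N^{-1}$ we reach $A_0=\Oo(N^{-2^{-K}})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:2}}
Fix $K$ and let $m=\lfloor2^{-K}k\rfloor$. By Proposition~\ref{p:band}
there is a subspace $\cH_0\subset\cH$, of codimension at most $2^{m-1}$,
on which $\|T^{Kk}u(0)\|\ge\|u\|/2$. Let
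\[
\cH_1=(\CC^2)^{\otimes m}\otimes v_+^{\otimes(k-m)}\,.
\]
We claim that $\Gamma_K$ is bounded below by $N^{-1}$ on
$\cH_0\oplus\cH_1$. Otherwise take a unit vector $(u_0,u_1)$ in that space
with $\|\Gamma_K(u_0,u_1)\|<N^{-1}$. Proposition~\ref{p:extra} gives
\[
\|u_1\|\le4^m\|X_{1/4}u_1\|=\Oo(4^mN^{-2^{-K}})=o(1)\,.
\]
By Lemma~\ref{l:power}, $\|u_0\|\le2N^{-1}+\Oo(\|u_1\|)=o(1)$ as well,
which is a contradiction.

Hence $\Gamma_K$ has at least $2^k+2^{m-1}$ singular values not smaller
than $N^{-1}$. We apply this with $K+1$ in place of $K$ and use
Lemma~\ref{l:comp}.\qed

\section{From singular values to eigenvalues}\label{s:eig}

The interval $I=[1/4,1/2]$ is disjoint from $S_1$. We can therefore fix
an admissible $\chi_*$ such that
\[
\chi_*=1\ \text{ near }S_2\cup\frac{\ell_0+[0,1]}M\,,\qquad
\chi_*=0\ \text{ on }\frac{\ell_1+I}M\,,\qquad
\chi_*=\frac12\ \text{ on }I\,.
\]
The set
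\begin{equation}\label{eq:X}
\cX=\big\{\chi_*+\varphi\;:\;\varphi\in C^\infty(\RR;\RR),\
\supp\varphi\subset I,\ \sup|\varphi|<1/4\big\}
\end{equation}
consists of admissible cutoffs, and is a Baire space in the $C^\infty$
topology. We denote by $J$ the set of integers $j$ with $(j\pm1)/N'\in I$.

\subsection{Exponential sums}
We consider finite sums
\begin{equation}\label{eq:sum}
f(x)=\sum c_\theta\,e(\theta x)\,,\qquad\theta\in\cC_{k-1}+[0,1]\,,\qquad
\|f\|_1\defeq\sum|c_\theta|\,.
\end{equation}
The first lemma is a unique continuation estimate, in the spirit of those
in \cite{BD} but elementary because $M$ is large.

\begin{lem}\label{l:uc}
There is $C_M$ such that all sums \eqref{eq:sum} satisfy
\[
\sup_{[0,1]}|f|\le N^{C_M}\max_{j\in J}|f(j/N')|+N^{-3}\|f\|_1\,.
\]
\end{lem}

\begin{proof}
Let $W$ be the power of $M$ with $5\log N\le W<5M\log N$. The frequencies
are covered by fewer than $2^k$ intervals of length $W$, whose mutual
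distances modulo $N'$ are at least $MW/2$. Here we use that
$\ell_1-\ell_0\ge M/2+1$ and that $\cC_{k-1}$ has diameter at most
$\beta N'\le3N'/4$. Let $f_0$ be the part of $f$ with frequencies in one
of these intervals, $\theta_0+[0,W]$.

With $L=\lfloor N'/(W\sqrt M)\rfloor$, put
$\Psi(\theta)=L^{-1}\sum_{j<L}e(j\theta/N')$. Then $|\Psi-1|\le C/\sqrt M$
on $[0,W]$, and $|\Psi(\theta)|\le C/\sqrt M$ if
$\dist(\theta,N'\ZZ)\ge MW/2$. The polynomial
\[
H(w)=\sum_{j>W}\binom{2W+1}jw^j(1-w)^{2W+1-j}
\]
satisfies $H(w)+H(1-w)=1$, and $|H(w)|\le(6|w|)^W$ for $|w|\le1/2$.
Therefore $H(\Psi(\theta-\theta_0))$ is within $(C/\sqrt M)^W$ of $1$ on
our interval, and of $0$ on the others. It is a combination of
$e(j\theta/N')$, $0\le j\le3N'/\sqrt M$, with coefficients of $\ell^1$
norm at most $C^W$. For $j$ in the left half of $J$ this gives
\[
|f_0(j/N')|\le C^W\max_{j'\in J}|f(j'/N')|+(C/\sqrt M)^W\|f\|_1\,.
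\]
We interpolate $e(-\theta_0x)f_0(x)$ at $n=30W$ equally spaced points
$j/N'$ of this kind, with spacing at least $1/(10n)$. On $[0,1]$ the
Lebesgue function is at most $(20n)^{n-1}/(n-1)!\le C^W$, and the
remainder is at most $(2\pi W)^n\|f\|_1/n!\le e^{-W}\|f\|_1$. Since $M$ is
large,
\[
\sup_{[0,1]}|f_0|\le C^W\max_{j\in J}|f(j/N')|+2e^{-W}\|f\|_1\,.
\]
It remains to sum over the intervals.
\end{proof}

The second lemma contains a Nikolskii inequality for exponential sums. Its
proof follows a known argument, compare \cite{Hal,CKPS}.

\begin{lem}\label{l:V}
Let $n=k2^{k-1}$. There is a subspace $\cV\subset\ell^2(J)$ of dimension
at most $n$ such that, for every sum \eqref{eq:sum}, the vector
$(f(j/N'))_{j\in J}$ is within $\Oo(N^{-\infty})\|f\|_1$ of $\cV$, and
\[
\max_{j\in J}|v(j)|^2=\Oo(n^6/N)\,\|v\|^2\qquad\text{for }v\in\cV\,.
\]
\end{lem}

\begin{proof}
Choose $k$ equally spaced frequencies in each of the $2^{k-1}$ unit
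intervals of $\cC_{k-1}+[0,1]$. Let $\cV$ be spanned by the corresponding
sequences, which we write as $(z_m^j)_{j\in J}$ with $|z_m|=1$,
$1\le m\le n$. Interpolation of $\theta\mapsto e(\theta x)$ has error at
most $(2\pi)^k/k!=\Oo(N^{-\infty})$, and this gives the first property.

The polynomial $H(z)=(1-z)\sum_{l<n^2}((1-1/n)z)^l$ satisfies $H(0)=1$,
$H(1)=0$, and $|H|\le(1+1/n)^2$ on the unit circle. For an integer $\tau$,
the product $\prod_mH(z/z_m^\tau)$ has degree $n^3$ and constant term $1$,
is bounded by $e^2$ on the circle, and vanishes at every $z_m^\tau$. Hence
\[
|v(j)|^2\le e^4\sum_{l=1}^{n^3}|v(j+l\tau)|^2\,,\qquad v\in\cV\,,
\]
as long as these points lie in $J$. We average over
$\lfloor|J|/(3n^3)\rfloor$ consecutive values of $\tau$, directed towards
the farther end of $J$. Each point occurs at most $n^3$ times.
\end{proof}

\subsection{Quasimodes}
For $a\in\{0,1\}$, let $O_au$ be the restriction of $\Pi_{\ell_a}u$ to $J$.

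\begin{lem}\label{l:obs}
There is $C_1$, depending only on $M$, with the following property. Fix
$\chi_0\in\cX$ and let $B_0=B_{\chi_0}$. If $4r_0/5\le|z|\le r_0$,
$u\in\CC^N$ and $\epsilon=\|(z-B_0)u\|$, then
\begin{gather}
\|O_1u\|+\dist(O_0u,\cV)\le N\epsilon+\Oo(N^{-\infty})\|u\|\,,\label{eq:loc}\\
\|u\|\le N^{C_1}\big(\|O_0u\|+\epsilon\big)\,.\label{eq:obs}
\end{gather}
\end{lem}

\begin{proof}
Let $v=(B_0/z)^{k+3}u$. Since $|z|\ge M^{-1/2}$, both $v$ and $B_0v/z$ are
within $N\epsilon/2$ of $u$. By Lemma~\ref{l:plane} with $n_0=2$,
\[
\tilde v=z^{-k-3}(\chi_0\cL)^k\varphi+\Oo(N^{-\infty})\|u\|\,,
\]
where $\varphi$ is a combination of $e_\xi$, $\xi\in S_2$, with
coefficients of $\ell^1$ norm at most $\|u\|$. The main term vanishes on
$(\ell_1+I)/M$. At the point $(\ell_0+x)/M$, $x\in[0,1]$, it equals
\[
f(x)=z^{-k-3}\cL^k\varphi\big((\ell_0+x)/M\big)\,,
\]
which is a sum \eqref{eq:sum} with
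$\|f\|_1\le M^{3/2}2^k\|u\|\le N\|u\|$. Thus \eqref{eq:loc} follows from
Lemma~\ref{l:V}.

By Lemma~\ref{l:uc}, the supremum $A$ of $|\tilde v|$ on
$(\ell_0+[0,1])/M$ satisfies
\[
A\le N^{C_M}\big(\|O_0u\|+N\epsilon\big)+2N^{-2}\|u\|\,.
\]
Lemma~\ref{l:plane} also gives
$\widetilde{B_0v}=\chi_0\cL\tilde v+\Oo(N^{-\infty})\|u\|$. Since
$M^{-1/2}/|z|\le5/(4\sqrt2)<9/10$, it follows that
\[
\sup|\tilde v|\le\tfrac9{10}\big(A+\sup|\tilde v|\big)+N\epsilon
+\Oo(N^{-\infty})\|u\|\,.
\]
We solve for $\sup|\tilde v|$, use
$\|u\|\le N^{1/2}\sup|\tilde v|+N\epsilon$, and absorb the multiple of
$\|u\|$ on the right. This gives \eqref{eq:obs}.
\end{proof}

\subsection{Random cutoffs}

\begin{prop}\label{p:res}
Fix $\chi_0\in\cX$, $4/5\le\rho_1<\rho_2\le1$, and $d\ge2C_1+10$. For
every large $k$ there exist $\chi\in\cX$ and $r\in(\rho_1r_0,\rho_2r_0)$
such that $\|\chi-\chi_0\|_{C^m}=\Oo(N^{m-d})$ for each fixed $m$, and
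\[
\|B_\chi-B_{\chi_0}\|\le2N^{-d}\,,\qquad
\sup_{|z|=r}\|(z-B_\chi)^{-1}\|\le N^{3d+13}\,.
\]
\end{prop}

\begin{proof}
Let $\eta=N^{-d}$, and fix $\psi\in C_c^\infty((-1/2,1/2);[0,1])$ with
$\psi(0)=1$. We take
\[
\chi(x)=\chi_0(x)+\eta\sum_{j\in J}\omega_j\,\psi(N'x-j)\,,
\]
where the $\omega_j$ are independent and uniformly distributed in
$[-1,1]$. Only the resolvent bound needs a proof. We write $B=B_\chi$,
$B_0=B_{\chi_0}$ and $\F=\F_{N'}$.

\smallskip
\noindent{\em Step 1: a good event.}
For a $J\times J$ matrix $s$, let
\[
(\Lambda_\omega s)(m)=\sum_{j\in J}\F_{mj}\,\omega_j\,s_{jm}\,,\qquad m\in J\,.
\]
Clearly $\|\Lambda_\omega s\|\le\|s\|_{\rm HS}$. We claim that, with
probability at least $1/2$,
\begin{equation}\label{eq:good}
\|\Lambda_\omega s\|\ge N^{-1}\|s\|_{\rm HS}\qquad\text{for all }
s\in\cV\otimes\cV\,.
\end{equation}
Let $(v_l)$ be an orthonormal basis of $\cV$, and let $\mathcal G$ be the
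Gram matrix of the vectors
$\Lambda_\omega(v_l\otimes v_{l'})=v_{l'}\cdot\F(\omega v_l)$. Then
$\EE\,\mathcal G=(3N')^{-1}{\rm Id}$. Each entry of $\mathcal G$ is a
quadratic form in $\omega$. Its matrix is a product of two Fourier
transforms and of four multiplications by basis vectors or their
conjugates. By Lemma~\ref{l:V} that matrix has norm $\Oo(n^{12}N^{-2})$,
hence Hilbert--Schmidt norm $\Oo(n^{12}N^{-3/2})$, and the latter bounds
the standard deviation of the entry. Therefore
\[
\EE\,\|\mathcal G-\EE\,\mathcal G\|_{\rm HS}^2=\Oo(n^{28}N^{-3})=o(N^{-2})
\]
if $M>2^{28}$, and the claim follows from Chebyshev's inequality.

\smallskip
\noindent{\em Step 2: the resolvent and the determinant.}
Let $4r_0/5\le|z|\le r_0$ with $z\notin\Spec(B)$. By \eqref{eq:B} the
matrix $\F_N(z-B)$ is equal to its transpose. Let $R$ be its inverse, so
that $\|R\|=\|(z-B)^{-1}\|$, and let $\mathcal D$ be its determinant. By
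symmetry, for $m\in J$,
\begin{equation}\label{eq:der}
\frac{\partial_{\omega_m}\mathcal D}{\mathcal D}
=-2\eta\sum_{\ell\in\cA}\big(\F D_\chi\Pi_\ell R\,\Pi_\ell^*\big)_{mm}\,.
\end{equation}
Let $\Delta$ be the largest modulus of these numbers. We claim that
\eqref{eq:good} implies
\begin{equation}\label{eq:claim}
\|R\|\le\eta^{-3}(1+\Delta)\,.
\end{equation}
We may assume that $\|R\|\ge\eta^{-3}$. The symmetric matrix $S=R/\|R\|$
then satisfies
\[
\|(z-B)S\|\le\eta^3\,,\qquad\|(z-B_0)S\|\le3\eta\,.
\]
Put $s_a=O_aSO_a^*$. Applying \eqref{eq:obs} to vectors in the range of
$S$ we get $\|O_0S\|\ge N^{-C_1}/2$. By transposition the same bound holds
for $SO_0^*$, and a second application of \eqref{eq:obs} gives
\begin{equation}\label{eq:s0}
\|s_0\|\ge N^{-2C_1}/4\,.
\end{equation}
By \eqref{eq:loc} and symmetry, $s_1=\Oo(N^2\eta)$, and $s_0$ is within
$\Oo(N^2\eta)$ of $\cV\otimes\cV$, both in the Hilbert--Schmidt norm.

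Next, $S=BS/z+\Oo(\eta^3)$, and all vectors in the range of $B$ have
frequencies in $S_1$. Since $I\cap S_1=\emptyset$, formula
\eqref{eq:poisson} for the fixed cutoff $\chi_0$ shows that
\[
\big(\F D_{\chi_0}\Pi_\ell S\,\Pi_\ell^*\big)_{mm}=\Oo(\eta^3)\,,\qquad m\in J\,.
\]
Dividing \eqref{eq:der} by $2\eta^2\|R\|$ we thus find
\[
|\Lambda_\omega(s_0+s_1)(m)|\le\frac\Delta{2\eta^2\|R\|}+\Oo(\eta^2)\,,
\qquad m\in J\,.
\]
Together with \eqref{eq:good} and \eqref{eq:s0} this yields
\[
\tfrac14N^{-2C_1-1}\le\frac{N^{1/2}\Delta}{\eta^2\|R\|}+\Oo(N^2\eta)\,,
\]
and \eqref{eq:claim} follows from the choice of $d$.

\smallskip
\noindent{\em Step 3: fractional moments.}
As a function of $\omega_m$, $\mathcal D$ is a polynomial of degree at
most $2N$. It is nonzero for almost all values of $z$ and of the other
$\omega_j$. Its logarithmic derivative is a sum of terms
$(\omega_m-\zeta)^{-1}$, and $\EE\,|\omega_m-\zeta|^{-1/2}\le2$ for every
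$\zeta\in\CC$. Hence $\EE\,\Delta^{1/2}\le4N^2$ for almost every $z$. By
Fubini's theorem and \eqref{eq:claim}, there is $\omega$ for which
\[
\int_{\rho_1r_0<|z|<\rho_2r_0}\|(z-B)^{-1}\|^{1/2}\,d^2z=\Oo(\eta^{-3/2}N^2)\,.
\]
Since $B$ has at most $N$ eigenvalues, some circle $|z|=r$ in this annulus
is at distance more than $N^{-2}$ from them and from the boundary. The
integrand is subharmonic away from the spectrum. The mean value inequality
on discs of radius $N^{-2}$ gives
$\|(z-B)^{-1}\|=\Oo(\eta^{-3}N^{12})$ on that circle.
\end{proof}

\subsection{Proof of Theorem~\ref{t:1}}
For $j\ge5$, let $\cX_j$ be the set of $\chi\in\cX$ such that, for some
$k\ge j$, the matrix $B_\chi$ has at least $2^k+2^{\sqrt k}$ eigenvalues
with $|\lambda|>(1-1/j)r_0$. This set is open, because for fixed $k$ the
eigenvalues depend continuously on $\chi$. Every element of
$\bigcap_j\cX_j$ satisfies the conclusion of the theorem. By Baire's
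theorem it is enough to show that each $\cX_j$ is dense.

Fix $\chi_0\in\cX$ and an integer $m$. We apply Proposition~\ref{p:res}
with $d>m$, $\rho_1=1-1/j$ and $\rho_2=1-1/(2j)$. For large $k$ the
resulting cutoff $\chi$ is as close to $\chi_0$ in $C^m$ as we wish.
Choose $K$, independent of $k$, with $\rho_2^K\le M^{-3d-17}$, and put
$n=Kk$. By \eqref{eq:contour},
\[
\|(B_\chi/r_0)^n(1-\Pi_{\rm out})\|\le N^{-4}\,.
\]
Expanding in powers of $B_\chi-B_{\chi_0}$ and using Lemma~\ref{l:comp}
for $\chi_0$, we also have
\[
\|(B_\chi/r_0)^n-(B_{\chi_0}/r_0)^n\|
\le N^2\big((1+2N^{2-d}/r_0)^n-1\big)\le N^{-4}\,.
\]
Thus $(B_{\chi_0}/r_0)^{Kk}$ is within $2N^{-4}$ of a matrix whose rank is
that of $\Pi_{\rm out}$. By Theorem~\ref{t:2}, applied to the fixed cutoff
$\chi_0$, this rank is at least $2^k+2^{ck}$ with $c=c(K)>0$. For large
$k$ we conclude that $\chi\in\cX_j$.\qed

\end{document}
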